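\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Backreaction of superhorizon modes and the Hubble tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massless superhorizon modes released in a non-Bunch-Davies vacuum are
known to dilute like $\ln(a)/a^4$ on a fixed radiation background. We
include their backreaction on the expansion to all orders and prove that
the late-time law is $1/a^{4-\gamma}$, where
$\gamma=2\eps/(1+\sqrt{1+\eps^2})$ and $6M_p^2\eps$ is the amplitude of the
superhorizon power spectrum. This holds for every $\eps>0$ and for every
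finite-energy state that is frozen and scale invariant in the infrared.
For small $\eps$ we also obtain the effective number of relativistic
species throughout the radiation era, with a relative error that is
uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

Local determinations of the Hubble constant continue to exceed the value
inferred from the cosmic microwave background (CMB); see
\cite{review,cup} for the present status and the proposed remedies. One of
the simplest remedies is dark radiation, which shrinks the sound horizon
and is measured by the effective number of relativistic species $N_{eff}$.
This number is now known to about two percent \cite{gh}, so a dark
radiation candidate needs a reliable prediction for its abundance.

Kaya \cite{kaya} proposed the superhorizon modes of a massless scalar field
as such a candidate. If the field is in one of the $\alpha$ vacua of de
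Sitter space \cite{allen}, these modes can carry far more energy than the
usual $H^4$, where $H$ is the inflationary Hubble scale. Evolving them on a
fixed radiation background of density $\rho_R$, he found at late times
\be\label{log}
\frac{\rho_D}{\rho_R}\simeq\eps\,\ln\frac{a}{a_I},\qquad
\eps=\frac{|\alpha-\beta|^2H^2}{24\pi^2M_p^2}.
\ee
Here $\alpha$ and $\beta$ are the Bogoliubov coefficients and $a_I$ is the
scale factor at the end of inflation. For the Bunch-Davies vacuum the same
logarithm appears in \cite{gpp,ais}, and the associated renormalization is
examined in \cite{gpp,np}.

The ratio \eq{log} is unbounded, so the fixed-background calculation
predicts its own failure. Moreover, the modes are useful for the Hubble
tension only if they do change the expansion. Their backreaction has been
considered mainly in the analogous problem of relic gravitons. Sahni
\cite{sahni} observed that modes entering the horizon can by themselves
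sustain a power-law expansion. He counted only subhorizon wavelengths,
which violates energy conservation, as Abramo \cite{abramo} pointed out.
Horizon entry was modeled as thermodynamic particle creation in
\cite{maia}, and backreaction was evaluated on prescribed backgrounds in
\cite{abramo,bsa}. There are also existence theorems \cite{ps} and numerical
solutions \cite{grs} for the semiclassical Friedmann equation. To our
knowledge, none of these works determines what \eq{log} turns into when
the modes and the scale factor are evolved together.

In this paper we solve that problem. We prove that
\be\label{main}
\rho_D\sim\frac{\mathrm{const}}{a^{4-\gamma}},\qquad
\gamma=\frac{2\eps}{1+\sqrt{1+\eps^2}} .
\ee
Thus a self-sustained power law of the kind envisaged by Sahni is always
the final state, and its exponent is an algebraic function of the
amplitude. We do not assume that $\eps$ is small or that the initial state
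is close to the final one, and the $\alpha$ vacua are only a special case.
For small $\eps$ we show in addition that
$1+\rho_D/\rho_R=(a/a_I)^\gamma\,[1+\cO(\eps)]$ at {\it all} times, of which
\eq{log} is the first term.

The main tool is a Lyapunov functional that measures the distance to a
scaling solution, minimized over the scale. Minimizing over a symmetry
orbit is a standard idea in the stability theory of solitons
\cite{weinstein}. Here it reduces the dynamics of infinitely many coupled
modes to one elementary inequality, which is proved in the Appendix.

We use the same source as \cite{kaya}, namely the expectation value of the
energy density of a fixed comoving range of modes, and we keep the geometry
homogeneous. The state at the end of inflation is our input. The backreaction
{\it during} inflation, which is also set aside in \cite{kaya}, is not
addressed.

\section{The $\alpha$ Vacuum as a Gravitational Source}

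Take the metric $ds^2=a^2(-d\eta^2+d\vec x^2)$ and let $\cH=a'/a$, where a
prime is $d/d\eta$. We choose the units and the origin of time so that
$a=\cH=\eta=1$ at the end of inflation. Afterwards the universe contains
ordinary radiation, $\rho_R=3M_p^2R/a^4$ with a constant $R>0$, and the modes
$\phi_k$ of a minimally coupled massless scalar, with
\be
\rho_D=\frac{1}{4\pi^2a^2}\int k^2\left(|\phi_k'|^2+k^2|\phi_k|^2\right)dk .
\ee
Let $A=\lim_{k\to0}k^3|\phi_k|^2/2\pi^2$ be the superhorizon power and define
\be
f_k=\sqrt{\frac{k^3}{2\pi^2A}}\,\phi_k,\qquad g_k=-\frac{f_k'}{k},\qquad
\eps=\frac{A}{6M_p^2},
\ee
with $f_k=g_k=0$ for modes that are not retained. We use the real inner
product
\be
\ip fg=\mathrm{Re}\int_0^\infty f_k^*\,g_k\,\frac{dk}{k}
\ee
and its norm. The mode equation and the Friedmann equation become
\begin{align}
&f_k'=-kg_k,\qquad g_k'=kf_k-2\cH g_k,\label{modes}\\
&\cH^2=\frac{R}{a^2}+\eps\left(\|kf\|^2+\|kg\|^2\right).\label{fried}
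\end{align}
Our only assumption on the state is that at $\eta=1$, for a suitable choice
of phases,
\be\label{hyp}
\|kf\|^2+\|kg\|^2<\infty,\qquad |f_k-1|+|g_k|=\cO(k)\quad\text{as }k\to0 .
\ee
In words, the energy is finite and the longest modes are frozen with a flat
spectrum. Mixed states and any number of fields are covered as well. Only
$|f_k|^2$, $|g_k|^2$ and $\mathrm{Re}\,f_k^*g_k$ matter, and every nonnegative
real $2\times2$ covariance matrix can be written in this form.

In the $\alpha$ vacuum the inflationary mode function is, up to a phase,
\be
\phi_k=\frac{H}{\sqrt{2k^3}}\left[\alpha(1-i\kappa)e^{i\kappa}
-\beta(1+i\kappa)e^{-i\kappa}\right],\qquad\kappa=\frac{k}{aH},
\ee
with $|\alpha|^2-|\beta|^2=1$. The modes retained in \cite{kaya} are those
with $k<1$. For them $A=|\alpha-\beta|^2H^2/4\pi^2$ and, at $\eta=1$,
\be\label{adata}
f_k=\cos k+k\sin k+i\zeta(\sin k-k\cos k),\qquad
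g_k=k(\cos k+i\zeta\sin k),
\ee
where $\zeta=(\alpha+\beta)/(\alpha-\beta)$. Hence \eq{hyp} holds, and $\eps$
has the value given in \eq{log}.

Let us collect the general properties of the system. From \eq{modes},
\be\label{decr}
\left(|f_k|^2+|g_k|^2\right)'=-4\cH|g_k|^2\le0,
\ee
and then \eq{fried} gives
\be\label{hprime}
\cH'=-\frac{R}{a^2}-2\eps\|kg\|^2,\qquad 0<-\cH'\le2\cH^2 .
\ee
In the energy norm, the evolution is a unitary rotation of $(f,g)$ plus a
locally Lipschitz perturbation. Since the norm does not grow and $\cH\le1$,
there is a unique solution for all $\eta\ge1$. By \eq{modes} and \eq{decr},
condition \eq{hyp} holds at each later time. Also $a'\ge\sqrt R$, so
$N=\ln a$ runs over $[0,\infty)$. A dot will denote $d/dN$.

The key variables are
\be\label{uv}
u=\frac{\sqrt\eps\,kf}{\cH},\qquad v=\sqrt\eps\,g,\qquad
J=1-\ip uv,\qquad I=\cH J=\cH-\eps\ip{kf}{g}.
\ee
By \eq{modes}, $\ip{kf}{g}'=\|kf\|^2-\|kg\|^2-2\cH\ip{kf}{g}$. By \eq{fried}
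and \eq{hprime}, $\eps(\|kf\|^2-\|kg\|^2)=\cH'+\cH^2$. The mode integrals
therefore drop out of the equation for $I$:
\be\label{Ieq}
I'=\cH(\cH-2I),\qquad\text{that is}\qquad \dot I=\cH-2I .
\ee

Next, \eq{modes} implies $\dot v=u-2v$, while \eq{fried} and $\cH\le1$ imply
$\|u\|\le\sqrt{1-R/a^2}\le1-R/2a^2$. Integrating $d(a^2v)/dN=a^2u$, we get
\be\label{absorb}
a^2\|v(N)\|\le\|v(0)\|+\frac{a^2-1}{2}-\frac{RN}{2}.
\ee
Consequently, for $N\ge N_1\equiv\max\{0,(2\|v(0)\|-1)/R\}$,
\be\label{apriori}
\|u\|\le1,\qquad\|v\|\le\frac12,\qquad\frac12\le J\le\frac32 .
\ee

\section{The Energy Density of the Backreacting Modes}

Let $p>1$ be the larger root of $2p(p-1)=\eps(2p-1)$, so that
\be\label{p}
p=\frac{1+\eps+\sqrt{1+\eps^2}}{2},\qquad\gamma=2-\frac2p ,
\ee
in agreement with \eq{main}. In this section we prove two statements.

\medskip
\noindent (A) {\it For every $\eps>0$, every $R>0$ and all initial data
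obeying \eq{hyp}, the solution of \eq{modes} and \eq{fried} satisfies
$\eta\cH\to p$ as $\eta\to\infty$. Both $a/\eta^p$ and $a^{4-\gamma}\rho_D$
tend to finite positive limits.}

\medskip
\noindent (B) {\it Suppose that the initial data vanish for $k>1$ and obey
$|f_k-1|+|g_k|\le Bk$ for $k<1$. Then there are positive constants $\eps_0$
and $C$, depending only on $B$, such that for $\eps\le\eps_0$ and all
$a\ge1$}
\be\label{uniform}
\left|\,\ln\left(1+\frac{\rho_D}{\rho_R}\right)-\gamma\ln a\,\right|\le C\eps .
\ee

\noindent The data \eq{adata} satisfy the hypothesis of (B), with $B$
depending only on $|\zeta|$.

We begin with the solution that will be the attractor. If $\cH=p/\eta$, the
regular solution of \eq{modes} depends only on $s=k\eta$ and obeys
\be\label{profile}
\frac{df_*}{ds}=-g_*,\qquad\frac{dg_*}{ds}=f_*-\frac{2p}{s}\,g_*,\qquad
f_*(0)=1,\quad g_*(0)=0 .
\ee
The function $f_*$ is a constant times $s^{1/2-p}$ times the Bessel function
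of order $p-1/2$, so $f_*$ and $g_*$ are $\cO(s^{-p})$ at infinity. We also
have $|f_*|\le1$ by \eq{decr}, and hence $|g_*|\le s$, because
$d(s^{2p}g_*)/ds=s^{2p}f_*$.

Integrate the $s$ derivatives of $f_*^2$, $f_*^2+g_*^2$,
$s^2(f_*^2+g_*^2)$ and $sf_*g_*$ from zero to infinity. For $p>1$ there are
no boundary terms at infinity, and one obtains in turn
\be\label{ints}
\begin{gathered}
\ip{sf_*}{g_*}=\frac12,\qquad\|g_*\|^2=\frac1{4p},\\
\|sf_*\|^2=(2p-1)\|sg_*\|^2,\qquad\|sf_*\|^2-\|sg_*\|^2=p-\frac12 .
\end{gathered}
\ee
The fraction of the critical density carried by these modes is thus
\be\label{omega}
\Omega_D=\frac{\eps}{p^2}\left(\|sf_*\|^2+\|sg_*\|^2\right)
=\frac{\eps\,(2p-1)}{2p(p-1)} .
\ee
So far $p>1$ was arbitrary. As a check, $p=2$ and the Bunch-Davies amplitude
give $\Omega_D=H^2/32\pi^2M_p^2$, which is the matter-era value of
\cite{gpp}. Setting $\Omega_D=1$ gives \eq{p}, and we use this value of $p$
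from now on.

To show that every solution approaches this one, we introduce the constants
\be
c=\frac1{2p-1}\in(0,1),\qquad\theta=\frac{\eps}{2p}=\frac{1-c}{2},\qquad
J_*=1-\theta=\frac{1+c}{2}=pc .
\ee
For any length $\ell>0$, evaluate $f_*$ and $g_*$ at $s=k\ell$ and put
\be
u_*=\frac{\sqrt\eps\,k\ell f_*}{p},\qquad v_*=\sqrt\eps\,g_*,\qquad
n=u_*-2v_* .
\ee
Equation \eq{ints} gives $\ip{u_*}{v_*}=\theta$, $\|u_*\|^2=1/(2J_*)$ and
\be\label{gram}
\|v_*\|^2=\frac\theta2,\qquad\ip{n}{v_*}=0,\qquad\|n\|^2=\frac{c^2}{2J_*}.
\ee
For $N\ge N_1$ we have $I>0$, and we define
\begin{align}
F(N,\ell)&=\frac\eps2\left(\|f-f_*\|^2+\|g-g_*\|^2\right)
+J_*\left(Y-1-\ln Y\right),\qquad Y=\frac{\ell I}{pJ_*},\nonumber\\
\cL(N)&=\min_{\ell>0}F(N,\ell)\ge0 .\label{L}
\end{align}
The function $F$ is finite by \eq{hyp}. It is continuously differentiable,
because $kf$, $kg$, $g$ and their starred counterparts vary continuously in
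our norm. Its last term diverges as $\ell\to0$ and as $\ell\to\infty$. The
minimum is therefore attained, and the minimizers stay in a compact subset
of $(0,\infty)$ when $N$ is bounded. It follows that $\cL$ is locally
Lipschitz. If $\ell$ is any minimizer at time $N$, the function
$F(\cdot,\ell)-\cL$ has a minimum at $N$. Hence
$\dot\cL=\partial_NF(N,\ell)$ for almost every $N$.

To write the derivatives of $F$, let
\be
z=\frac{p}{\ell\cH}=1-\sigma,\qquad w=\frac{J}{J_*}=1+x,\qquad
\mu=\ip{u}{v_*},\qquad\nu=\ip vn ,
\ee
so that $Y=w/z$. The variables $\sigma$ and $x$ vanish on the scaling solution
with $\ell=\eta$. From \eq{modes}, \eq{Ieq} and \eq{profile},
\begin{align}
\ell\,\partial_\ell F&=\eps\ip{f-f_*}{k\ell g_*}
-\eps\ip{g-g_*}{k\ell f_*-2pg_*}+J_*(Y-1)\nonumber\\
&=p\left[\mu/z-\theta-\nu+c(Y-1)\right],\\
\partial_NF&=z\ip{u_*}{v}-\mu-2\ip{v-v_*}{v}+(Y-1)\left(1/w-1-c\right).
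\label{dNF}
\end{align}
At a minimizer the first of these vanishes, which means
\be\label{opt}
\mu=z(J_*+\nu)-cw .
\ee
Then $z\ip{u_*}{v}-\mu=2z\ip{v-v_*}{v_*}+cz(Y-1)$. Inserting this in
\eq{dNF} and using $Y-1=(x+\sigma)/z$, we find
\be\label{D}
\dot\cL=-\cD,\qquad
\cD=2\ip{v-v_*}{v-zv_*}+\frac{x+\sigma}{z}\left(\frac xw+c\sigma\right).
\ee
Neither term of $\cD$ has a definite sign. However, we show in the Appendix
that \eq{apriori}, \eq{gram} and \eq{opt} imply
\be\label{key}
x^2\le\left(6+\frac{37}{\delta}\right)\cD,\qquad
\delta=\min\left\{\frac1{100},\ \frac c8,\ J-\frac12+\frac\theta4\right\}.
\ee
Since $J\ge1/2$, the infimum $\delta_0$ of $\delta$ over $N\ge N_1$ is
positive. Therefore $\cL$ is nonincreasing and
\be\label{L2}
\int_{N_1}^\infty x^2\,dN\le\left(6+\frac{37}{\delta_0}\right)\cL(N_1).
\ee

By \eq{hprime} and \eq{Ieq}, $\dot J=1-2J-J\cH'/\cH^2$ is bounded. A square
integrable function with a bounded derivative tends to zero, so $x\to0$ and
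$J\to J_*$. Now \eq{Ieq} gives
\be\label{invI}
\left(\frac1I\right)'=\frac{2J-1}{J^2}\ \longrightarrow\
\frac{c}{J_*^2}=\frac{1}{pJ_*}.
\ee
Hence $\eta I\to pJ_*$ and $\eta\cH=\eta I/J\to p$.

This fixes the exponent, but it still allows a slowly varying prefactor such
as a logarithm. To exclude one, consider the infrared subtracted variance
\be
V=\int_0^\infty\left[\,|f_k|^2-\Theta(1-k)\right]\frac{dk}{k},
\ee
where $\Theta$ is the step function. From \eq{modes} and \eq{Ieq},
\be
\dot V=-\frac{2}{\eps}(1-J)=-\frac1p+\frac{2J_*}{\eps}\,x,\qquad
\frac{\dot I}{I}=\frac1J-2=-\frac1p-\frac{x}{J_*}+\frac{x^2}{J}.
\ee
Eliminating the terms linear in $x$ yields the exact relation
\be\label{sum}
\frac{d}{dN}\left[(1+b)\left(\ln I+\frac Np\right)+b\,(V-\ln I)\right]
=\frac{x^2}{J},\qquad b=\frac{\eps}{2J_*^2}.
\ee
The right-hand side is integrable by \eq{L2}. Since $\eta I$ converges, the
convergence of $\ln I+N/p$ will follow from that of $V+\ln\eta$.

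Up to a constant, $V+\ln\eta$ equals
\be\label{Vdiff}
\int_0^\infty\left[\,|f_k|^2-f_*(k\eta)^2\right]\frac{dk}{k}.
\ee
Let $\Delta_k^2=|f_k-f_*(k\eta)|^2+|g_k-g_*(k\eta)|^2$. Subtracting
\eq{profile} from \eq{modes} and dropping the friction term, which has the
favorable sign, we get
$\Delta_k'\le2|\cH-p/\eta|\,|g_*|\le2k\,|\eta\cH-p|$. Together with \eq{hyp}
this gives $\Delta_k\le k\eta\cdot o(1)$ as $\eta\to\infty$, uniformly for
small $k$. For fixed $S$, the part of \eq{Vdiff} with $k\eta<S$ therefore
tends to zero. By \eq{fried} and \eq{omega}, the remaining part is at most
$(\eta^2\cH^2+p^2)/(\eps S^2)$ in magnitude. Since $S$ is arbitrary,
\eq{Vdiff} tends to zero.

We conclude that $a^{1/p}I$, and hence $a^{1/p}\cH$, has a finite positive
limit. So does $a/\eta^p$, because $\eta\cH\to p$. The total density
$3M_p^2\cH^2/a^2$ is then asymptotic to a positive multiple of
$a^{-4+\gamma}$, and $\rho_R$ is negligible in comparison. This proves (A).

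We turn to (B), where all $\cO$ constants depend only on $B$. Let
$Z_k=|f_k|^2+|g_k|^2$. By \eq{decr}, $Z_k\le B_1^2$ with $B_1=1+B$. For small
$\eps$ we have $\|v(0)\|^2\le\eps B^2/2\le1/4$, so $N_1=0$.

We first need the decay of a mode after it enters the horizon. By
\eq{modes}, the adiabatic invariant
$E_k=a^2[Z_k-(2\cH/k)\,\mathrm{Re}f_k^*g_k]$ obeys, for $k>\cH$,
\be
E_k'=-\frac{2\cH'}{k}\,a^2\,\mathrm{Re}f_k^*g_k\le\frac{-\cH'}{k-\cH}\,E_k .
\ee
Thus $kE_k/(k-\cH)$ is nonincreasing. This quantity lies between $a^2Z_k$ and
$a^2Z_k(k+\cH)/(k-\cH)$. If $a_k$ denotes the scale factor at which
$\cH=k/2$, it follows that $a^2Z_k\le3B_1^2a_k^2$ for $2\cH\le k\le2$.
Moreover, \eq{Ieq} gives $-a^2\cH'=[a^2\cH(2J-1)]'$, and so by \eq{apriori}
\be
\int_{2\cH}^2a_k^2\,dk=-2\int_1^\eta a^2\cH'\,d\eta
\le2a^2\cH(2J-1)\le4a^2\cH .
\ee
Adding the range $k<2\cH$, we obtain
\be\label{Zint}
\int_0^\infty Z_k\,dk\le14B_1^2\,\cH,\qquad
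|1-J|\le\frac{\eps}{2\cH}\int_0^\infty Z_k\,dk\le7B_1^2\,\eps .
\ee
For small $\eps$, \eq{invI} now gives $1/I\ge\eta/2$, and hence $\eta\cH\le4$.

We can now bound each term of \eq{sum}. In
\be
V-\ln\cH=\int_0^{\cH}\left(|f_k|^2-1\right)\frac{dk}{k}
+\int_{\cH}^\infty|f_k|^2\,\frac{dk}{k}
\ee
the first integral is $\cO(1)$ because $|f_k-1|\le B_1k\eta$, and the second
is $\cO(1)$ by \eq{Zint}. Thus $b(V-\ln I)=\cO(\eps)$ at all times.

Next, at $N=0$ choose $\ell=pJ_*/I=1+\cO(\eps)$, for which $Y=1$. The two
norms in \eq{L} are then $\cO(1)$. Indeed, the differences are $\cO(k)$ for
$k<1$, and $f_*,g_*=\cO(1/s)$ uniformly for $1\le p\le2$. Hence
$\cL(0)=\cO(\eps)$. Since $c$ and $J$ are close to one, $\delta_0=1/100$, and
\eq{L2} gives $\int_0^\infty x^2dN=\cO(\eps)$.

Integrating \eq{sum} and using $J=1+\cO(\eps)$, we find
$\ln\cH+N/p=\cO(\eps)$ for all $N\ge0$. Finally,
$1+\rho_D/\rho_R=a^2\cH^2/R$ with $R=1-\cO(\eps)$. This proves \eq{uniform}.

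\section{Consequences for the Hubble Tension}

Statement (B) connects the two regimes. While $1\ll\ln a\ll1/\eps$ it reduces
to \eq{log}. Later it shows that the logarithm exponentiates. The physical
reason is that each e-fold of modes enters the horizon with a fixed fraction
of the {\it total} energy density, which includes the modes that entered
earlier.

The standard radiation density is
$[1+\frac78(\frac4{11})^{4/3}\times3.044]$ times the photon density.
Restoring $a_I$, we can therefore write \eq{uniform} as a running excess
number of species,
\be\label{neff}
1+\frac{\Delta N_{eff}(a)}{7.45}=\left(\frac{a}{a_I}\right)^{\gamma}
\left[1+\cO(\eps)\right].
\ee
The numbers that follow are estimates. We drop the $\cO(\eps)$ term, whose
coefficient we have not evaluated, take $60$ e-folds of radiation
domination, and ignore matter and entropy release.

The value $|\alpha|\simeq4M_p/H$ was obtained in \cite{kaya} by requiring
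$\Delta N_{eff}=1$, or $\rho_D/\rho_R\simeq0.13$, with the logarithm
neglected. For $|\alpha-\beta|\simeq|\alpha|$ it corresponds to
$\eps\simeq0.068$. After $60$ e-folds, \eq{log} gives $\rho_D/\rho_R\simeq4$,
while \eq{neff} gives $\rho_D/\rho_R\simeq56$. At this amplitude backreaction
thus changes the abundance by an order of magnitude. The amplitude that
actually yields $\Delta N_{eff}=1$ is
\be
\eps\simeq2\times10^{-3},\qquad|\alpha-\beta|\simeq0.7\,\frac{M_p}{H}.
\ee

About three quarters of this excess is already present at nucleosynthesis,
some $14$ e-folds earlier. The running is therefore too slow to evade the
combined abundance, CMB and baryon acoustic oscillation limit
$\Delta N_{eff}<0.107$ \cite{gh}. That limit was derived for constant
$N_{eff}$. Taken at face value it requires
\be
\eps\lesssim2\times10^{-4},\qquad|\alpha-\beta|\lesssim0.2\,\frac{M_p}{H}.
\ee
This constrains the inflationary vacuum, and it leaves too little dark
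radiation to remove the tension.

For $n_f$ identical fields $\eps$ is multiplied by $n_f$. In particular, (A)
and (B) apply to many fields in the Bunch-Davies vacuum, with
$\eps=n_fH^2/24\pi^2M_p^2$. The homogeneous treatment is best justified at
large $n_f$, where the relative fluctuations of the source are suppressed
by $1/\sqrt{n_f}$. For a single field they are of order one for the modes
near the horizon scale. Their effect on $\gamma$ beyond the leading order in
$\eps$, and on the CMB anisotropies, remains to be worked out.

\appendix*

\section{Positivity of the Dissipation}

Here we prove \eq{key}. The argument is algebraic and uses only
$J=1-\ip uv$, $z>0$, \eq{apriori}, \eq{gram} and \eq{opt}.

Completing the square with $h=v-\frac12(1+z)v_*$, we write \eq{D} as
\be\label{Dh}
\cD=2\|h\|^2-\frac\theta4\sigma^2+T,
\ee
where $\theta/4<1/8$ and
\be\label{T}
T=\frac{(x+\sigma)(x+cw\sigma)}{wz}
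=\frac{x^2}{w}+2J_*\sigma x+(2J-1)\frac{\sigma^2}{z}.
\ee
We have $\ip hu=1-J_*w-\frac12(1+z)\mu$ and $\ip hn=\nu$. Because of
\eq{opt}, $\nu$ cancels in the combination
\be
2\ip{h}{u+\tfrac12z(1+z)n}=\sigma(1+\lambda)-x(1-cz),\qquad\lambda=J_*z .
\ee
The Cauchy-Schwarz inequality then gives
\be\label{CS}
2M\|h\|\ge\left|\sigma(1+\lambda)-x(1-cz)\right|,\qquad
M=1+\tfrac12z(1+z)\|n\| .
\ee

We need a few bounds on the variables. From $J\le3/2$ we get $w\le3$ and
$cw\le3c/(1+c)\le3/2$. Also $\mu\le\|v_*\|\le1/2$, and
$J_*+\nu\ge J_*-c/2=1/2$ because $\|n\|\le c$. Hence \eq{opt} implies
\be\label{zb}
z\le1+\frac{6c}{1+c}\le4 .
\ee
Since $c=2J_*-1\le J_*^2$, we have $\|n\|\le J_*/\sqrt2$. If $cz\le1$, we
also have $(1+z)\|n\|\le\sqrt{1+c}\le2J_*$. Therefore
\be\label{Mb}
M\le1+1.8\,\lambda\quad\text{always},\qquad
M\le1+\lambda\quad\text{if }cz\le1 .
\ee
We now show that $\cD\ge\delta\sigma^2$ in four exhaustive cases.

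{\it (i) $\sigma x\ge0$.} One of $w$ and $z$ is at most one, so $wz\le4$ and
$T\ge|x|(|x|+|\sigma|)/4$. If $|x|\ge|\sigma|/2$, then $T\ge3\sigma^2/16$ and
$\cD\ge\sigma^2/16$. Suppose instead that $|x|<|\sigma|/2$. The right-hand
side of \eq{CS} is then at least $|\sigma|(1+\lambda)/2$ when $cz\le1$, and
at least $|\sigma|(1+\lambda)$ when $cz>1$. In both situations \eq{Mb} gives
$2\|h\|\ge|\sigma|/2$. Hence $\cD\ge(1/8-\theta/4)\sigma^2=c\sigma^2/8$.

{\it (ii) $x<0<\sigma$.} Now $z<1$, so \eq{CS} and \eq{Mb} give
$2\|h\|\ge\sigma$. In the second form of \eq{T} we use
$x^2/w+2J_*\sigma x\ge-J_*J\sigma^2$ and $(2J-1)/z\ge2J-1$. This gives
$T\ge[(1+\theta)J-1]\sigma^2$, and so
\be
\cD\ge\left[(1+\theta)\left(J-\frac12\right)+\frac\theta4\right]\sigma^2
\ge\left(J-\frac12+\frac\theta4\right)\sigma^2 .
\ee

In the remaining cases $\sigma<0<x$, so $w>1$ and $z>1$. The inequality
$rs\ge-(r-s)^2/4$, applied to the first form of \eq{T}, gives
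\be\label{Tlow}
T\ge-\frac{(1-cw)^2}{4wz}\,\sigma^2 .
\ee

{\it (iii) $\sigma<0<x$ and $cz\le1$.} Again $2\|h\|\ge|\sigma|$. Since
$|1-cw|\le1$, \eq{Tlow} gives $T\ge-\sigma^2/4$. Thus $\cD\ge\sigma^2/8$.

{\it (iv) $\sigma<0<x$ and $cz>1$.} Here \eq{zb} forces $7c^2>1$, so
$\theta<1/3$. We also have $\lambda>J_*/c\ge1$, $cz-1\le c|\sigma|$ and
\be
cx\le\frac{c(2-c)}{1+c}\le4-2\sqrt3<0.54 .
\ee
Then \eq{CS} and \eq{Mb} give
\be
2\|h\|\ge\frac{\lambda+0.46}{1+1.8\,\lambda}\,|\sigma|\ge0.52\,|\sigma| .
\ee
In \eq{Tlow} we use $1/z<c$. If $cw\le1$, then
$c(1-cw)^2/w\le c(1-c)^2\le4/27$. If $1<cw\le3/2$, then
$c(1-cw)^2/w\le(cw-1)^2/(cw)\le1/6$. Either way $T\ge-\sigma^2/24$, and
\be
\cD\ge\left(\frac{0.52^2}{2}-\frac1{12}-\frac1{24}\right)\sigma^2
\ge\frac{\sigma^2}{100}.
\ee

This establishes $\cD\ge\delta\sigma^2$. Finally, the second form of \eq{T}
gives $T\ge x^2/3-2|\sigma x|\ge x^2/6-6\sigma^2$. By \eq{Dh},
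$x^2\le6\cD+37\sigma^2\le(6+37/\delta)\cD$, which is \eq{key}.

\end{document}
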